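\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mccord}{McCord's Theorem}
\newtheorem*{smith}{Smith's Theorem}
\newtheorem*{outer}{Outer Galois Theorem}

\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\GE}{\mathsf{GE}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\chr}{char}

\newcommand{\fa}[2]{{#1}\langle #2\rangle}
\newcommand{\field}{\Bbbk}
\newcommand{\flags}{\mathcal{X}}
\newcommand{\norms}{\mathcal{N}}

\begin{document}

\title[Invariants of nonlinear actions]{Invariants of nonlinear actions of
finite $p$-groups on free associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the invariants of a free associative algebra under an
  arbitrary finite $p$-group of automorphisms form a free ideal ring. The
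  characteristic is arbitrary, and the automorphisms need not be linear or
  preserve any filtration. For linear actions, the conclusion is equivalent to
  that of the freeness theorem of Lane and Kharchenko. We also describe the
  equivariant projective modules, extend Kharchenko's Galois correspondence to
  nonlinear $p$-groups, and show that the invariants of every finite group
  form a hereditary ring. The proofs apply Smith theory to a contractible
  complex whose definition does not involve a choice of free generators.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=\fa{\field}{X}$ be the free associative algebra on a set $X$ over a field
$\field$, let $G$ be a finite group of automorphisms of $R$, and let $R^G$ be
the ring of invariants. The action is called linear when $G$ fixes the scalars
and stabilizes the vector space spanned by $X$.

For linear actions the structure of $R^G$ is well understood. It is a free
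algebra, by a theorem of Lane~\cite{dL76} and Kharchenko~\cite{vK78}, and the
free subalgebras between $R^G$ and $R$ correspond to the subgroups of
$G$~\cite{vK78}. In finite rank it is finitely generated only for groups of
scalars, as shown by Dicks and Formanek~\cite{DF82} and by
Kharchenko~\cite{vK84}. Ferreira, Murakami and Paques~\cite{FMP04} and Ferreira
and Murakami~\cite{FM07} carried these results over to linear actions of Hopf
algebras, with suitable hypotheses for the last two. All of this work depends
on the action being compatible with the degree function of $R$.

The basic question left open is how much survives for an arbitrary group of
automorphisms, and above all whether $R^G$ is still free. Little seems to be
known. In rank two and characteristic zero every finite group can be made linear
by a change of generators~\cite{pC02}. In any rank, a general theorem of
Bergman~\cite{gB71} shows that $R^G$ is hereditary if $|G|$ is invertible in
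$\field$. Nearby settings call for caution. Finite groups have nonlinearizable
actions on polynomial algebras~\cite{MMP91} and on free metabelian
algebras~\cite{NU26}. Derksen and Vol\v{c}i\v{c}~\cite{DV25} proved that a
nonmodular linear group has free invariants in the free skew field, but they
also found a nonlinear involution whose invariants are not free.

In this paper we drop the linearity hypothesis altogether for groups of prime
power order. Our main result, Theorem~\ref{th:main}, says that if $G$ is any
finite $p$-group of automorphisms of $R$, then $R^G$ is a free ideal ring (a
fir): all of its one-sided ideals are free, of unique rank. Moreover, every
invertible matrix over $R^G$ is a product of elementary and diagonal matrices.
The prime $p$ may or may not be the characteristic of $\field$. A connected
graded algebra is a fir exactly when it is free, so for linear $p$-groups we
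recover the theorem of Lane and Kharchenko. As far as we know, the nonlinear
statement is new even for a single involution of the free algebra of rank three.

The main result rests on Theorem~\ref{th:serre}, which solves the equivariant
Serre problem for these actions: if $p\ne\chr\field$, every finitely generated
equivariant projective $R$-module comes from a unique representation of $G$. For
polynomial algebras the corresponding statement fails even for linear actions of
finite groups~\cite{MMP91}. We then deduce that the subgroups of a $p$-group $G$
correspond to the firs between $R^G$ and $R$, and that Bergman's conclusion holds
for every finite group of automorphisms of $R$ in every characteristic.

Since no degree function adapted to $G$ is available, we separate the two roles
that degrees usually play. To a free $R$-module we attach a finite-dimensional
simplicial complex, defined with no reference to degrees, so that $G$ acts on it.
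We prove that the complex is contractible by means of one degree function, which
does not have to be invariant. Smith theory then provides a nonempty connected
fixed set. The algebraic input is Cohn's weak algorithm~\cite{pC06}. The norms
used in the contraction are modelled on those of Goldman and
Iwahori~\cite{GI63}. For $R=\field[t]$, the contractibility is a variant of the
theorems of Nagao~\cite{hN59} and Soul\'e~\cite{cS79}.

We stress what is not proved here. We do not show that $R^G$ is free as an
algebra, although we do show that it has the same nilpotent quotients as a free
algebra. Nor do we obtain the fir property for groups whose order is not a prime
power.

\section{Notation}

Throughout, $X$ is a nonempty set, finite or countable, and
$R=\fa{\field}{X}$. We write $\deg$ for the usual degree, with
$\deg 0=-\infty$, and $R_+$ for the ideal generated by $X$. Modules are right
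modules. The letter $p$ denotes a prime.

A ring is a \emph{fir} if its right ideals and its left ideals are free of
unique rank. It is a \emph{semifir} if this holds for the finitely generated
ones. A nonzero ring $B$ is a semifir if and only if, whenever a row $a$ and a
column $b$ of length $n$ over $B$ satisfy $ab=0$, there is $g\in\GL_n(B)$ such
that for each $j$ the $j$-th entry of $ag$ or that of $g^{-1}b$ is zero. The
algebra $R$ is a fir, and all submodules of free $R$-modules are free. In
particular, projective $R$-modules are free. These facts can be found in
\cite[Chapter~2]{pC06}. We denote by $\GE_n(B)$ the subgroup of $\GL_n(B)$
generated by the elementary matrices and the invertible diagonal matrices. It
contains the permutation matrices.

By an automorphism of $R$ we mean a ring automorphism. The units of $R$ are the
nonzero scalars, so every automorphism maps $\field$ onto itself. We allow it to
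act nontrivially on $\field$, as this costs nothing.

Let $G$ be a finite group of automorphisms of $R$. A \emph{representation} of
$G$ is a finite-dimensional $\field$-space $L$ with an additive action of $G$
such that $\sigma(v\lambda)=\sigma(v)\sigma(\lambda)$ for $\sigma\in G$,
$v\in L$ and $\lambda\in\field$. Representations are modules of finite length
over the skew group ring of $G$ over $\field$, and they are semisimple if
$|G|\ne0$ in $\field$. The \emph{trivial} representation is $\field$ itself. An
\emph{equivariant module} is an $R$-module $M$ with an additive action of $G$
such that $\sigma(ma)=\sigma(m)\sigma(a)$ for $m\in M$ and $a\in R$. Examples
are $L\otimes_{\field}R$, for a representation $L$, and the module $R^n$ of
columns with the entrywise action.

For a partially ordered set $\mathcal{P}$, we write $|\mathcal{P}|$ for the
simplicial complex whose simplices are the nonempty finite chains of
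$\mathcal{P}$. We also regard $\mathcal{P}$ itself as a topological space, in
which a subset is open if it is closed upwards.

\section{Marked flags}

No group is present in this section. Let $M$ be a free $R$-module of finite rank
$n\ge1$.

A \emph{form} of a free module is a $\field$-subspace spanned by a basis. A free
module of rank one has exactly one form, since the units of $R$ are scalars. A
\emph{marked flag} $F$ in $M$ consists of a chain of submodules
$$
0=M_0\subset M_1\subset\dots\subset M_r=M
$$
with nonzero free quotients, together with a form $L_i$ of each $M_i/M_{i-1}$.
Writing $n_i$ for the rank of $M_i$, we put $\type(F)=\{n_1,\dots,n_r\}$ and call
the sets $\{j: n_{i-1}<j\le n_i\}$ the \emph{blocks} of $F$. We say that $F$ is
\emph{complete} if $r=n$. An ordered basis $e=(e_1,\dots,e_n)$ of $M$ is
\emph{adapted} to $F$ if, for each $i$, the elements $e_1,\dots,e_{n_i}$ generate
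$M_i$ and the images of the $e_j$ with $j$ in the $i$-th block span $L_i$. A
marked flag is determined by its type and an adapted basis.

A marked flag can be refined by choosing a chain of subspaces
$0=L_i^0\subset L_i^1\subset\dots\subset L_i^{s_i}=L_i$ in each form. The terms
of the refinement $F'$ are the inverse images in $M_i$ of the submodules
$L_i^jR$, and its forms are the spaces $L_i^j/L_i^{j-1}$. We then write
$F\le F'$. This defines a partial order on the set $\flags(M)$ of all marked
flags in $M$. The chains of subspaces can be recovered from $F'$, because
$L_i^j=L_i\cap L_i^jR$. We shall use two immediate properties of this order.

First, if some basis is adapted to both $F$ and $F'$, and
$\type(F)\subseteq\type(F')$, then $F\le F'$. Second, every chain
$F_0<\dots<F_m$ has a common adapted basis. To get one, take bases of the forms
of $F_0$ which are compatible with the chains of subspaces defining $F_m$, and
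lift them to $M$.

The type grows strictly along a chain, so $|\flags(M)|$ has dimension at most
$n-1$. Our aim is to contract this complex, and it is here that degrees enter.
Given a basis $e$ of $M$ and real numbers $d=(d_1,\dots,d_n)$, put
$$
\nu_{e,d}\Big(\sum_{j=1}^n e_ja_j\Big)=\max_j\,(d_j+\deg a_j).
$$
A function of this kind will be called a \emph{norm} on $M$. Every norm $\nu$
satisfies $\nu(m+m')\le\max(\nu(m),\nu(m'))$ and $\nu(ma)=\nu(m)+\deg a$.
Consequently, for any real number $c$,
\begin{equation}\label{eq:compare}
\nu(e_j)\le d_j+c\ \text{ for all $j$}\quad\Longrightarrow\quad
\nu\le\nu_{e,d}+c .
\end{equation}
It follows that $\|\nu-\nu'\|=\sup_{m\ne0}|\nu(m)-\nu'(m)|$ is finite for any two
norms. This makes the set $\norms(M)$ of norms into a metric space.

The next lemma is a version of the weak algorithm. We prove it because our
weights are real numbers.

\begin{lemma}\label{le:max}
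  The restriction of a norm to a nonzero finitely generated submodule is a norm.
  In particular, the pointwise maximum of two norms on $M$ is a norm.
\end{lemma}

\begin{proof}
  Let $\nu=\nu_{e,d}$ and let $N\subseteq M$ be the submodule. Grade $M$ by
  giving $e_jw$ the degree $d_j+\deg w$, for each monomial $w$. The degrees that
  occur form a well-ordered set. For $m\ne0$, let $\bar m$ be the homogeneous
  component of $m$ of highest degree, which is $\nu(m)$. The $\bar m$ with
  $0\ne m\in N$ span a graded submodule $\bar N$, and each nonzero homogeneous
  element of $\bar N$ is of this shape. Choose $m_\alpha\in N$ so that the images
  of the $\bar m_\alpha$ form a $\field$-basis of $\bar N/\bar NR_+$. By induction
  on the degree, the $\bar m_\alpha$ generate $\bar N$.

  They are also independent over $R$. If not, there is a nontrivial homogeneous
  relation $\sum\bar m_\alpha a_\alpha=0$, and we take one in which the largest
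  degree of a coefficient is as small as possible. Reducing modulo $\bar NR_+$
  shows that all $a_\alpha$ lie in $R_+$, say
  $a_\alpha=\sum_{x\in X}a_{\alpha x}x$. The sum $\sum_{x\in X}Mx$ is direct and
  right multiplication by $x$ is injective. Hence
  $\sum_\alpha\bar m_\alpha a_{\alpha x}=0$ for every $x$, and one of these
  relations contradicts minimality.

  Thus highest components do not cancel in a sum $\sum m_\alpha a_\alpha$, and
  $$
  \nu\Big(\sum m_\alpha a_\alpha\Big)=\max_\alpha\,(\nu(m_\alpha)+\deg a_\alpha).
  $$
  In particular the $m_\alpha$ are independent. They generate $N$, by induction
  on the value of $\nu$, and they are finite in number because $N$ is finitely
  generated. This proves the first assertion.

  Given norms $\nu$ and $\nu'$ on $M$, the function
  $(m,m')\mapsto\max(\nu(m),\nu'(m'))$ is a norm on $M\oplus M$. Restricting it
  to the diagonal gives the second assertion.
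\end{proof}

Every norm determines a marked flag. Write $\nu=\nu_{e,d}$ with
$d_1\le\dots\le d_n$, and let $F(\nu)$ be the marked flag with adapted basis $e$
and type $\{j<n:d_j<d_{j+1}\}\cup\{n\}$. To see that this depends only on $\nu$,
let $M_\nu(c)$ be the submodule generated by all $m$ with $\nu(m)\le c$. It is
generated by the $e_j$ with $d_j\le c$. So the distinct values
$\delta_1<\dots<\delta_r$ among the $d_j$ are the points where $M_\nu(c)$ jumps.
The terms of $F(\nu)$ are $M_i=M_\nu(\delta_i)$, and $L_i$ is the image of
$\{m:\nu(m)\le\delta_i\}$ in $M_i/M_{i-1}$.

\begin{lemma}\label{le:cont}
  The map $\norms(M)\to\flags(M)$ given by $\nu\mapsto F(\nu)$ is continuous.
\end{lemma}

\begin{proof}
  We must show that $F(\nu')\ge F(\nu)$ for all $\nu'$ near $\nu$. Keep the
  notation above, and choose $\varepsilon>0$ such that $2\varepsilon<1$ and
  $2\varepsilon<\delta_{i+1}-\delta_i$ for all $i<r$. Suppose that
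  $\|\nu-\nu'\|\le\varepsilon$, and write $\nu'=\nu_{e',d'}$ with
  $d'_1\le\dots\le d'_n$. Then
  $$
  M_i=M_\nu(\delta_i)\subseteq M_{\nu'}(\delta_i+\varepsilon)\subseteq
  M_\nu(\delta_i+2\varepsilon)=M_i .
  $$
  Hence $M_i$ is generated by the $e'_j$ with $d'_j\le\delta_i+\varepsilon$. These
  are $e'_1,\dots,e'_{n_i}$, and $n_i\in\type(F(\nu'))$.

  For $j\le n_i$ we have $\nu(e'_j)\le\delta_i+2\varepsilon<\delta_i+1$. So, when
  $e'_j$ is expressed in the basis $e$, the coefficient of each $e_l$ with
  $d_l=\delta_i$ is a scalar. In other words, the image of $e'_j$ in
  $M_i/M_{i-1}$ lies in $L_i$. The images of the $e'_j$ with $n_{i-1}<j\le n_i$
  form a basis of $M_i/M_{i-1}$, so they span $L_i$. Therefore $e'$ is adapted to
  $F(\nu)$ as well as to $F(\nu')$, and $F(\nu)\le F(\nu')$.
\end{proof}

To pass from the space $\flags(M)$ to the complex $|\flags(M)|$, we quote the
following result.

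\begin{mccord}[{\cite[Theorem~2]{mM66}}]
  Let $\mathcal{P}$ be a partially ordered set. The map
  $\mu\colon|\mathcal{P}|\to\mathcal{P}$ which sends each point of an open simplex
  to the largest vertex of that simplex is a weak homotopy equivalence. \qed
\end{mccord}

\begin{theorem}\label{th:contr}
  The complex $|\flags(M)|$ is contractible.
\end{theorem}

\begin{proof}
  The complex is nonempty, and any map from a sphere into it has its image in a
  finite subcomplex. By the theorems of McCord and Whitehead, it is enough to show
  that $\mu\colon Y\to\flags(M)$ is homotopic to a constant map for each finite
  subcomplex $Y$. We do this by factoring $\mu$ through $\norms(M)$.

  For each simplex $s$ of $Y$, choose a basis $e^s$ adapted to all vertices of $s$.
  Let $C>0$ be an upper bound for the degrees of the entries of all transition
  matrices between these finitely many bases. For a marked flag $F$, define
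  $w(F)\in\mathbb{R}^n$ by $w(F)_1=0$ and
  $$
  w(F)_{j+1}-w(F)_j=\begin{cases}C&\text{if $j\in\type(F)$,}\\
  0&\text{otherwise.}\end{cases}
  $$
  Extend $w$ affinely over each simplex. For $y$ in the closed simplex $s$, put
  $\varphi^s(y)=\nu_{e^s,w(y)}$. This is continuous in $y$, by
  \eqref{eq:compare}.

  We claim that the maps $\varphi^s$ agree on common faces. Let $y$ lie in the open
  simplex $u$ with vertices $F_0<\dots<F_m$, let $u$ be a face of $s$, and put
  $d=w(y)$. The difference $d_{j+1}-d_j$ is nonnegative. It is positive exactly
  when $j\in\type(F_m)$, and it equals $C$ when $j\in\type(F_0)$. Write
  $e^s_j=\sum_l e^u_l\,g_{lj}$. Both bases are adapted to $F_m$. So if
  $g_{lj}\ne0$, the $F_m$-block of $l$ does not come after that of $j$, and
  $d_l\le d_j$. Both bases are also adapted to $F_0$. So if $g_{lj}$ is not a
  scalar, the $F_0$-block of $l$ comes strictly before that of $j$, and
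  $d_l+C\le d_j$. In all cases $d_l+\deg g_{lj}\le d_j$. By \eqref{eq:compare},
  $\varphi^u(y)\le\varphi^s(y)$, and the opposite inequality follows by exchanging
  the two bases. This proves the claim.

  We thus have a continuous map $\varphi\colon Y\to\norms(M)$. For $y$ as above,
  $F(\varphi(y))$ has adapted basis $e^u$ and the same type as $F_m$. Hence
  $F(\varphi(y))=F_m=\mu(y)$.

  Now fix a norm $\nu_0$. As $Y$ is compact, there is $c$ with
  $\|\varphi(y)-\nu_0\|\le c$ for all $y\in Y$. By Lemma~\ref{le:max},
  $$
  \varphi_t(y)=\max(\varphi(y),\,\nu_0+t),\qquad -c\le t\le c,
  $$
  is a norm, and it clearly depends continuously on $(y,t)$. We have
  $\varphi_{-c}=\varphi$, while $\varphi_c$ is constant. By Lemma~\ref{le:cont},
  $F(\varphi_t(y))$ is the required homotopy.
\end{proof}

\section{Equivariant projective modules}

Let $G$ be a finite group of automorphisms of $R$, and let $M$ be a nonzero
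equivariant module which is finitely generated and projective, hence free, over
$R$. The elements of $G$ send bases of $M$ to bases, and they preserve $\field$.
So $G$ acts on the partially ordered set $\flags(M)$. A marked flag is fixed if
its terms and its forms are $G$-stable, and the forms are then representations of
$G$. An element which stabilizes a chain fixes each of its members, so the fixed
set of $G$ in $|\flags(M)|$ is $|\flags(M)^G|$.

\begin{smith}[{see \cite[Theorem~VII.10.5]{kB82}}]
  Let a finite $p$-group act on a finite-dimensional simplicial complex in such a
  way that the stabilizer of each simplex fixes it pointwise. If the complex has
  the mod~$p$ homology of a point, then so does the fixed subcomplex. \qed
\end{smith}

\begin{theorem}\label{th:serre}
  Let $G$ be a finite $p$-group of automorphisms of $R$, and let $M$ be a nonzero
  equivariant module which is finitely generated and projective over $R$.
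  \begin{enumerate}
  \item The complex $|\flags(M)^G|$ is nonempty and connected. \label{s1}
  \item The composition factors of $L_1\oplus\dots\oplus L_r$, counted with
    multiplicities, are the same for all fixed marked flags $(M_i,L_i)$.
    \label{s2}
  \item If $p\ne\chr\field$, then $M\cong L\otimes_{\field}R$ as equivariant
    modules, for a representation $L$ which is unique up to isomorphism.
    \label{s3}
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part \eqref{s1} follows from Theorem~\ref{th:contr} and Smith's Theorem.

  If $F\le F'$ are both fixed, then the subspaces $L_i^j=L_i\cap L_i^jR$ which
  define $F'$ are subrepresentations of the forms of $F$. So $F$ and $F'$ give the
  same composition factors, and \eqref{s2} follows by connectedness.

  For \eqref{s3}, take a fixed marked flag. Each projection $M_i\to M_i/M_{i-1}$
  has an $R$-linear section, and averaging over $G$ makes the section equivariant.
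  Since $M_i/M_{i-1}\cong L_i\otimes_{\field}R$, we may take
  $L=L_1\oplus\dots\oplus L_r$. If also $M\cong L'\otimes_{\field}R$, then $L'$
  defines a fixed marked flag with a single step. By \eqref{s2}, the semisimple
  representations $L$ and $L'$ have the same composition factors, so they are
  isomorphic.
\end{proof}

\section{Free ideals of invariants}

Until the end of the proof of Theorem~\ref{th:main}, $G$ is a finite $p$-group of
automorphisms of $R$ and $B=R^G$. We apply Theorem~\ref{th:serre} to $R^n$ with
the entrywise action. Its invariant elements are those of $B^n$. An element of
$B$ which is invertible in $R$ is invertible in $B$.

\begin{lemma}\label{le:split}
  Every fixed complete marked flag in $R^n$ has an adapted basis formed by the
  columns of a matrix in $\GE_n(B)$.
\end{lemma}

\begin{proof}
  Call a fixed complete marked flag \emph{split} if it has such a basis. The
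  complete flag defined by the standard basis is split, and its forms are trivial
  representations. By Theorem~\ref{th:serre}\eqref{s2}, all composition factors of
  the forms of any fixed marked flag $F$ are trivial, and in particular
  one-dimensional. Hence the fixed complete refinements of $F$ correspond to the
  choices of a composition series in each form of $F$. There is at least one.

  We claim that if one fixed complete refinement of $F$ is split, then all of them
  are. Any two composition series of a module of finite length can be joined by a
  sequence of composition series in which consecutive members differ in a single
  term; this is the content of the usual inductive proof of the Jordan--H\"older
  theorem. So it suffices to consider two fixed complete refinements $E$ and $E'$
  of $F$ whose terms $E_l$ and $E'_l$ differ only for $l=j$, and to assume that
  $E$ is split. Let $e_1,\dots,e_n$ be the columns of a matrix in $\GE_n(B)$ which
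  form a basis adapted to $E$.

  The module $N=E_{j+1}/E_{j-1}$ has a two-dimensional $G$-stable form, which is a
  subquotient of a form of $F$. Its submodules $E_j/E_{j-1}$ and $E'_j/E_{j-1}$ are
  generated by two distinct $G$-stable lines of this form, so $N$ is their direct
  sum. The second line is a trivial representation, and is therefore spanned by an
  invariant vector $v$. Write $v$ as the image of $e_jc+e_{j+1}u$, with $c,u\in R$.
  The images of $e_j$ and $e_{j+1}$ form an invariant basis of $N$, so $c,u\in B$.
  Since $v$ maps to a generator of $E_{j+1}/E_j$, the element $u$ is a unit.
  Replacing the pair $(e_j,e_{j+1})$ by $(e_jc+e_{j+1}u,\,e_j)$ gives a basis
  adapted to $E'$, and the change is effected by a matrix in $\GE_n(B)$. This proves
  the claim.

  Say that a fixed marked flag is \emph{good} if its fixed complete refinements are
  split. If $F\le F'$ are fixed, they have a fixed complete refinement in common.
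  By the claim, $F$ is good if and only if $F'$ is. As $|\flags(R^n)^G|$ is
  connected and has a good vertex, all its vertices are good.
\end{proof}

\begin{proposition}\label{prop:summand}
  Let $K$ be a $G$-stable direct summand of $R^n$, of rank $r$. Then there is
  $g\in\GL_n(B)$ whose first $r$ columns form a basis of $K$.
\end{proposition}

\begin{proof}
  We may assume that $0<r<n$. By Theorem~\ref{th:serre}\eqref{s1}, the equivariant
  modules $K$ and $R^n/K$ have fixed marked flags. Together these define a fixed
  marked flag in $R^n$ having $K$ as one of its terms. As we saw in the proof of
  Lemma~\ref{le:split}, this flag has a fixed complete refinement. Apply the lemma
  to that refinement.
\end{proof}

Here is our main result.

\begin{theorem}\label{th:main}
  Let $\field$ be a field, let $X$ be a nonempty finite or countable set, and let
  $G$ be any finite $p$-group of automorphisms of $R=\fa{\field}{X}$. Then
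  $B=R^G$ is a fir. Moreover, elements of $B$ which are right linearly independent
  over $B$ remain so over $R$, and $\GL_n(B)=\GE_n(B)$ for all $n$.
\end{theorem}

\begin{proof}
  Let $a$ be a row of length $n$ over $B$, and let $K$ be the kernel of the map
  $R^n\to R$ given by $v\mapsto av$. The image of this map is free, so $K$ is a
  direct summand of $R^n$. It is $G$-stable because $a$ is invariant. Take $r$ and
  $g$ as in Proposition~\ref{prop:summand}. The first $r$ entries of $ag$ vanish.
  If $b$ is a column with $ab=0$, then $b\in K$, so the last $n-r$ entries of
  $g^{-1}b$ vanish. Hence $B$ is a semifir. If the entries of $a$ are dependent
  over $R$, then $r>0$, and the first column of $g$ shows that they are dependent
  over $B$.

  Next, let $h\in\GL_n(B)$. Its columns form a basis adapted to a fixed complete
  marked flag. By Lemma~\ref{le:split}, the columns of some $g\in\GE_n(B)$ are
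  adapted to the same flag. Then $g^{-1}h$ is an upper triangular matrix over $B$
  with units on the diagonal, so $h\in\GE_n(B)$.

  It remains to treat an arbitrary right ideal $J$ of $B$. The right ideal $JR$ of
  $R$ is free and $G$-stable. If $J'\subseteq J$ is a finitely generated right ideal
  of $B$, then it is free, and by the first paragraph a $B$-basis of $J'$ is an
  $R$-basis of $J'R$. Such a basis identifies $J'R$ with some $R^n$ as an
  equivariant module, and $(J'R)^G=J'$. Let us call $J'$ \emph{closed} if $J'R$ is a
  direct summand of $JR$.

  We first show that every finitely generated right ideal $J_0\subseteq J$ lies in a
  closed one. Since $JR$ is free, it has finitely generated direct summands
  containing $J_0$. Let $N$ be one of least rank. For $\sigma\in G$, the module
  $N/(N\cap\sigma N)$ embeds in the free module $JR/\sigma N$, and so is free. Thus
  $N\cap\sigma N$ is a direct summand of $N$, and hence of $JR$, and it contains
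  $J_0$. By minimality, $N\subseteq\sigma N$ for all $\sigma$, that is, $N$ is
  $G$-stable. Choose a finitely generated $J'\subseteq J$ with $N\subseteq J'R$.
  Then $N$ is a direct summand of $J'R$. By Proposition~\ref{prop:summand}, $N$ has
  an $R$-basis which is part of a $B$-basis of $J'$. Therefore $N^G$ is a finitely
  generated right ideal contained in $J$, with $N^GR=N$. It is closed and contains
  $J_0$.

  Now suppose that $J_1\subseteq J_2$ are closed. Then $J_1R$ is a $G$-stable direct
  summand of $J_2R$. By Proposition~\ref{prop:summand} again, $J_2$ has a $B$-basis
  of which a part is an $R$-basis of $J_1R$, and hence a $B$-basis of
  $(J_1R)^G=J_1$. So $J_1$ has a free complement in $J_2$.

  The field $\field$ is finite over $\field^G$ and $X$ is at most countable, so $R$
  has countable dimension over $\field^G$. Consequently $J$ is countably generated,
  and it is the union of a sequence $J_1\subseteq J_2\subseteq\cdots$ of closed right
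  ideals. Each of these is free and has a free complement in the next. It follows
  that $J$ is free. Ranks are unique because $B$ is a semifir. Finally, the opposite
  ring of $R$ is again a free algebra, so the same argument applies to left ideals.
\end{proof}

The first consequence measures how close $R^G$ is to being a free algebra.

\begin{corollary}\label{co:parafree}
  Let $G$ be a finite $p$-group of $\field$-algebra automorphisms of $R$, let
  $B=R^G$, and let $I=B\cap R_+$. Then $\bigcap_m I^m=0$, and there are elements
  $b_\alpha\in I$ such that, for every $m$, the products of $m$ of them form a basis
  of $I^m$ modulo $I^{m+1}$. Thus the $b_\alpha$ generate a free subalgebra $A$ of
  $B$, and $A/(A\cap I)^m\cong B/I^m$ for all $m$. If the action is linear, one can
  take $A=B$.
\end{corollary}

\begin{proof}
  The intersection is zero because $I^m\subseteq R_+^m$. Let $(b_\alpha)$ be a basis
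  of the right ideal $I$. Then $I^{m+1}=\bigoplus_\alpha b_\alpha I^m$, so by
  induction $I^m$ is a free right ideal on the products of $m$ of the $b_\alpha$. As
  $B/I=\field$, these products form a $\field$-basis of $I^m/I^{m+1}$. The statements
  about $A$ follow.

  This shows that $\bigoplus_m I^m/I^{m+1}$ is the tensor algebra of $I/I^2$, so the
  same statements hold for any elements of $I$ lifting a basis of $I/I^2$. For a linear
  action, $B$ is graded and these elements can be chosen homogeneous. They then
  generate $B$, by induction on the degree.
\end{proof}

We turn to the Galois correspondence. Every nonidentity automorphism of a free
algebra is outer in the sense of Kharchenko~\cite{vK78}. His Galois theory of prime
rings therefore gives the following statement; see also \cite{MP84} and
\cite[Chapter~7]{dP89}.

\begin{outer}
  Let $G$ be a finite group of automorphisms of $R$. Distinct subgroups of $G$ have
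  distinct rings of invariants. If $S$ is a subring of $R$ containing $R^G$, and $H$
  is the subgroup of $G$ which fixes $S$ pointwise, then $S$ contains a nonzero ideal
  of $R^H$. \qed
\end{outer}

\begin{corollary}\label{co:galois}
  Let $G$ be a finite $p$-group of $\field$-algebra automorphisms of $R$. Then
  $H\mapsto R^H$ is an inclusion-reversing bijection from the set of subgroups of $G$
  to the set of those subrings of $R$ which contain $R^G$ and are firs.
\end{corollary}

\begin{proof}
  Each $R^H$ is a fir by Theorem~\ref{th:main}, and the map is injective by the Outer
  Galois Theorem. Let $S$ be an intermediate fir, and let $H$ be the subgroup fixing
  it pointwise. Choose $a\ne0$ in an ideal of $R^H$ contained in $S$. Given
  $r\in R^H$, the elements $ar$ and $ra$ lie in $S$, and $a(ra)=(ar)a$. So $a$ and $ar$
  are right dependent over $S$, and they generate a principal right ideal $dS$. Write
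  $a=da'$ and $ar=db'$, where $a',b'\in S$ and $a'u+b'v=1$ for some $u,v\in S$. Then
  $b'=a'r$, so $a'(u+rv)=1$ in $R$. Hence $a'$ is a nonzero scalar, and
  $r=(a')^{-1}b'\in S$. Therefore $S=R^H$.
\end{proof}

For groups of arbitrary order, Theorem~\ref{th:main} removes the restriction on the
characteristic from Bergman's theorem. The averaging argument below is the usual one,
applied to the invariants of a Sylow subgroup instead of to $R$.

\begin{corollary}\label{co:hered}
  For every finite group $G$ of automorphisms of $R$, the ring $R^G$ is right and left
  hereditary.
\end{corollary}

\begin{proof}
  Let $P$ be a Sylow $p$-subgroup of $G$ if $\chr\field=p$, and let $P=1$ if
  $\chr\field=0$. Put $B=R^G$ and $S=R^P$. By Theorem~\ref{th:main}, $S$ is a fir. The
  map
  $$
  \tau(s)=\frac{1}{[G:P]}\sum_{\sigma P\in G/P}\sigma(s)
  $$
  is a $B$-bimodule projection of $S$ onto $B$. Let $J$ be a right ideal of $B$. Choose
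  a basis $(w_\alpha)$ of $JS$ over $S$, with coordinate functions $f_\alpha$, and write
  $w_\alpha=\sum_i a_{\alpha i}s_{\alpha i}$ with $a_{\alpha i}\in J$ and
  $s_{\alpha i}\in S$. For $a\in J$, applying $\tau$ to
  $a=\sum_\alpha w_\alpha f_\alpha(a)$ gives
  $$
  a=\sum_{\alpha,i}a_{\alpha i}\,\tau\big(s_{\alpha i}f_\alpha(a)\big).
  $$
  The maps $a\mapsto\tau(s_{\alpha i}f_\alpha(a))$ are $B$-linear, and only finitely
  many of them are nonzero at a given $a$. By the dual basis lemma, $J$ is projective.
  Left ideals are treated symmetrically.
\end{proof}

Since $G$ was allowed to move the scalars, the theorem also applies to twisted forms of
free algebras.

\begin{corollary}\label{co:forms}
  Let $\field/\field_0$ be a finite Galois extension of prime power degree, and let $B$
  be a $\field_0$-algebra such that $B\otimes_{\field_0}\field\cong R$ as
  $\field$-algebras. Then $B$ is a fir. In particular, every real form of a finitely
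  generated free complex algebra is a fir.
\end{corollary}

\begin{proof}
  The Galois group acts on $B\otimes_{\field_0}\field$ through the second factor, with
  ring of invariants $B$.
\end{proof}

Theorem~\ref{th:main} is not a formal consequence of $R$ being a fir. The ring
$\mathbb{C}[t,t^{-1}]$ is a Euclidean domain, and the involution which conjugates the
coefficients and inverts $t$ has as invariants the ring
$\mathbb{R}[u,v]/(u^2+v^2-1)$, in which the ideal $(u-1,v)$ is not free. Nor can the
theorem be reduced to the linear case. In characteristic $p$, for example, take distinct
$y_1,\dots,y_m\in X$ and nonzero elements $f_1,\dots,f_m$ of the subalgebra generated by
the other variables. The automorphism which sends $y_j$ to $y_j+f_j$ and fixes the other
variables has order $p$. The largest quotient of $R$ on which it acts trivially is
$R/(f_1,\dots,f_m)$, whereas for a linearizable action this quotient is a free algebra.

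The order of $G$ entered the proofs of Theorems~\ref{th:serre} and~\ref{th:main} only
through Smith's Theorem and the averaging in Theorem~\ref{th:serre}\eqref{s3}. Thus
Theorem~\ref{th:main} holds for any finite group $G$ for which the complexes
$|\flags(M)^G|$ are nonempty and connected. It also holds if $G$ has a normal subgroup
$N$ of prime power index which acts linearly, since $R^N$ is then a free algebra of at
most countable rank on which $G/N$ acts. We do not know whether the theorem is true for
every action of a cyclic group of order six, and the question whether $R^G$ is free as
an algebra is not settled by our method, even for involutions.

\end{document}
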